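\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\E}{{\mathscr E}}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\gengeod}{\check{\mathscr G}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

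\title[Common perpendiculars in trees without finite covolume]
{Common perpendiculars in trees without finite covolume:\\ sharp range and sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broise-Alamichel, Parkkonen and Paulin proved that the common perpendiculars between translates of two subtrees of a $(q+1)$-regular tree equidistribute under a lattice. We prove this for every divergent discrete group with critical exponent $\delta>\frac12\ln q$, even when its Bowen--Margulis measure is infinite. The error is bounded by the inverse of the truncated Poincar\'e series. Both the range of $\delta$ and the error term are optimal. The result extends to non-regular trees, and applies to subgroups of infinite index of modular groups over function fields.

\medskip\noindent
{\sc R\'esum\'e.} Les perpendiculaires communes dans un arbre $(q+1)$-r\'egulier s'\'equidistribuent sous tout groupe discret divergent d'exposant critique $\delta>\frac12\ln q$, avec une erreur major\'ee par l'inverse de la s\'erie de Poincar\'e tronqu\'ee. Ce seuil et ce terme d'erreur sont optimaux.
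\end{abstract}

\maketitle

\section*{Abridged version}

Let $\Ga$ be a nonelementary discrete group of automorphisms of a $(q+1)$-regular tree, with critical exponent $\delta$. For a base vertex $x_0$, put
$$
N(t)=\card\{\ga\in\Ga: d(x_0,\ga x_0)\le t\},\qquad
P(t)=\sum_{d(x_0,\ga x_0)\le t}e^{-\delta\, d(x_0,\ga x_0)} .
$$
The group is \emph{divergent} if $P(t)\to\infty$. Given two subtrees $\DD^\pm$, let $m_t$ be the measure recording both ends of the common perpendiculars of length at most $t$ from $\DD^-$ to the translates of $\DD^+$. Let $\sigma$ be the product of the two skinning measures, weighted to account for parity. The main theorem of \cite{BPP1} describes the limit of $m_t$ when $\Ga$ is a lattice, and \cite{BPP2} extends it to finite Bowen--Margulis measure.

Theorem \ref{th:main} below states that if $\Ga$ is divergent and $\delta>\frac12\ln q$, then
$$
\frac{m_t(\phi)}{N(t)}=\sigma(\phi)+O\Big(\frac1{P(t)}\Big)
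$$
for every locally constant $\phi$ with compact support. No finiteness, spectral gap or regular variation is assumed. In particular, the error is $O(1/t)$ for every lattice.

One would like equidistribution to hold for all divergent groups. Theorem \ref{th:sharp} shows that it fails for some divergent group of each exponent $\delta\le\frac12\ln q$. It also shows that divergence cannot be omitted, and that $O$ cannot be replaced by $o$.

The proof does not use mixing. It shows that the return probabilities of the geodesic flow are nearly decreasing, with a defect controlled by the square of the error term. This inequality improves on itself until it gives the optimal bound.

\section{Equidistribution of thin orbits in non-Archimedean local fields}
\label{sec:fields}

A classical theorem of Mertens says that the Farey fractions equidistribute in $\RR$. Its analogues over function fields, for rational points and for quadratic irrationals, are proved in \cite{BPP1,BPP2} for orbits of subgroups of finite index of the modular group. We first state what our results give in infinite index.

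Let $K$ be the function field of a geometrically irreducible smooth projective curve over a finite field, and let $v$ be a place of $K$. Let $K_v$ be the completion, $q_v$ the order of its residue field, $|\cdot|_v$ its absolute value, and $R_v$ the ring of functions regular away from $v$. Let $\Ga$ be a nonelementary subgroup of the image of $\GL_2(R_v)$ in $\PGL_2(K_v)$. For $\ga\in\Ga$, let $\|\ga\|$ be the largest absolute value of an entry of a lift of $\ga$ to $\GL_2(R_v)$. Let $\varrho$ be the abscissa of convergence of $\sum_\ga\|\ga\|^{-2z}$, and put
$$
{\tt n}(s)=\card\{\ga\in\Ga:\|\ga\|^2\le s\},\qquad
{\tt p}(s)=\sum_{\|\ga\|^2\le s}\|\ga\|^{-2\varrho}.
$$
We consider two kinds of orbits $\Ga\alpha_0$, each with a height.
\begin{enumerate}
\item[(R)] The group $\Ga$ contains a finite index subgroup of the group of translations by $R_v$, and $\alpha_0=\infty$. We put $\hgt(\ga\infty)=|c|_v^2$, where $c$ is the lower left entry of $\ga$.
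\item[(Q)] The point $\alpha_0$ is a quadratic irrational fixed by a loxodromic element of $\Ga$. We put $\hgt(\alpha)=|\alpha-\alpha^\sigma|_v^{-1}$, where $\alpha^\sigma$ is the Galois conjugate of $\alpha$.
\end{enumerate}

\begin{theorem}\label{th:arith}
Assume that $\varrho>\frac12$ and ${\tt p}(s)\to\infty$. In both cases there is a nonzero Radon measure $\nu$ on $K_v$ such that, for every locally constant $\varphi$ with compact support in $K_v$, as $s\to\infty$ in $q_v^{2\NN}$,
$$
\frac1{{\tt n}(s)}\sum_{\alpha\in K_v\cap\,\Ga\alpha_0,\ \hgt(\alpha)\le s}\varphi(\alpha)
=\int\varphi\,d\nu+O\Big(\frac1{{\tt p}(s)}\Big).
$$
If $\varrho=1$, then $\nu$ is a Haar measure of $K_v$.
\end{theorem}

The deduction from the geometric theorem is given in Section \ref{sec:deduction}.

\section{Equidistribution of common perpendiculars in infinite covolume}
\label{sec:trees}

We refer to \cite{Ser} for groups acting on trees, and to \cite{Rob,BPP2} for Patterson--Sullivan theory.

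Let $\XX$ be a simplicial tree with bounded degrees. Let $\Ga$ be a nonelementary discrete group of automorphisms of $\XX$ without inversion, with critical exponent $\delta>0$, and put $\la=e^\delta$. Let $\XX_{\min}$ be the smallest nonempty invariant subtree, and define its \emph{uniform growth rate}
$$
h=\lim_{n\to\infty}\frac1n\ln\sup_{x\in V\XX_{\min}}\card\{y\in V\XX_{\min}:d(x,y)\le n\}.
$$
If the degrees are at most $q+1$, then $\delta\le h\le\ln q$. Fix a vertex $x_0$ of degree at least $3$ in $\XX_{\min}$, and define $N(t)$ and $P(t)$ as above. Let $L$ be the greatest common divisor of the translation lengths of the elements of $\Ga$.

Let $(\mu_x)_{x\in V\XX}$ be a Patterson density with $\|\mu_{x_0}\|=1$. This is a $\Ga$-equivariant family of finite measures whose support is the limit set, such that $d\mu_x/d\mu_y(\xi)=\la^{-\beta_\xi(x,y)}$, where $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$. If $\Ga$ is divergent, it is the only normalised equivariant family of finite measures on $\partial_\infty\XX$ with these derivatives \cite[Ch.~1]{Rob}.

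Let $\gengeod\XX$ be the locally compact space of generalised geodesic lines of \cite{BPP1}. Its elements are geodesic segments, rays and lines with vertices at integer times, extended to $\RR$ by constants. Let $\DD^\pm$ be nonempty proper subtrees of $\XX$. The skinning measure $\widetilde\sigma^+_{\DD^-}$ lives on the rays leaving $\DD^-$ at time $0$. On those leaving from a vertex $x$, it is given by $\mu_x$, through the point at infinity. The measure $\widetilde\sigma^-_{\DD^+}$ on the rays entering $\DD^+$ at time $0$ is defined in the same way.

When $\ell_\ga=d(\DD^-,\ga\DD^+)>0$, let $\alpha_\ga^-$ and $\alpha^+_\ga$ be the common perpendicular from $\DD^-$ to $\ga\DD^+$, parametrised by $[0,\ell_\ga]$ and by $[-\ell_\ga,0]$ respectively. With $\Delta$ denoting Dirac masses, put
$$
m_t=\sum_{\ga\in\Ga,\ 0<\ell_\ga\le t}\Delta_{\alpha^-_\ga}\otimes\Delta_{\ga^{-1}\alpha^+_\ga},
\qquad
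\sigma=\la^{-\rr}\;\widetilde\sigma^+_{\DD^-}\otimes\widetilde\sigma^-_{\DD^+}.
$$
Here $\rr(\rho^-,\rho^+)\in\{0,\dots,L-1\}$ is the common residue modulo $L$ of the integers $-\ell_\ga$ for which $(\alpha^-_\ga,\ga^{-1}\alpha^+_\ga)$ is close to $(\rho^-,\rho^+)$; see \eqref{eq:r}. It vanishes if $L=1$, and it is the parity of $d(\rho^-(0),\rho^+(0))$ if $L=2$. We shall see that $L\le2$ when the degrees are at most $q+1$ and $\delta>\frac12\ln q$.

\begin{theorem}\label{th:main}
Assume that $\Ga$ is divergent and $\delta>h/2$. For every locally constant function $\phi$ with compact support in $\gengeod\XX\times\gengeod\XX$, as $t\to\infty$ in $L\NN$,
$$
\frac{m_t(\phi)}{N(t)}=\sigma(\phi)+O\Big(\frac1{P(t)}\Big).
$$
In particular, $m_t/N(t)$ converges to $\sigma$ in the weak-star topology. In a $(q+1)$-regular tree, this holds for every divergent group with $\delta>\frac12\ln q$.
\end{theorem}

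\begin{theorem}\label{th:sharp}
Let $q\ge2$ and let $\XX$ be the $(q+1)$-regular tree.
\begin{enumerate}
\item For every $\delta\in\;]0,\frac12\ln q]$, there are a divergent group with exponent $\delta$ and $L=2$, and a vertex $y_0$, with the following property. For $\DD^\pm=\{y_0\}$, no sequence $(c_t\,m_t)_{t\in2\NN}$ with $c_t>0$ converges to a nonzero measure.
\item There are a divergent group with $\delta=\ln q$, subtrees $\DD^\pm$ and a function $\phi$ for which the error in Theorem \ref{th:main} is not $o(1/P(t))$.
\item If $q\ge5$ is odd, there is a non-divergent group with $\delta>\frac12\ln q$ for which the convergence in Theorem \ref{th:main} fails, for every choice of Patterson density.
\end{enumerate}
\end{theorem}

In the $(q+1)$-regular tree, the Green function of the simple random walk is a multiple of $q^{-d(x,y)}$. Hence $\Ga$ is divergent with $\delta=\ln q$ exactly when this walk is recurrent on the quotient, and $\mu_x$ is then the uniform measure seen from $x$. So finite covolume may be replaced by recurrence, with the same limit measure. For a lattice with $L=2$ and covolume $\operatorname{Vol}$, we have $P(t)\asymp t$ and $N(t)\sim\frac{2\,q^{t+1}}{(q-1)\operatorname{Vol}}$ for even $t$. We thus recover \cite[Th\'eor\`eme 2.1]{BPP1}, with the conventions of \cite{BPP2} and with the parity made explicit, together with an error $O(1/t)$.

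The closest earlier results are those of \cite[Ch.~11, 12]{BPP2}, which allow general trees and potentials but assume a finite Bowen--Margulis or Gibbs measure. Their error terms rely on exponential mixing, which is proved under tail conditions in \cite{Kwo,BPP2,BPP3}. When those conditions hold, for instance for geometrically finite lattices, the exponential error obtained there is stronger than ours. In infinite measure, Roblin \cite{Rob} proved that $N(t)=o(e^{\delta t})$. Precise asymptotics were obtained for special classes of manifolds, such as abelian covers \cite{PS} and certain Schottky quotients with regularly varying cusps \cite{Vid}.

Several of our tools are borrowed. The Markov chain of Section \ref{sec:renewal} goes back to Burger and Mozes \cite{BM}. Lemma \ref{lem:ratio} is a quantitative form of Orey's argument \cite{Ore} for the strong ratio limit property. Orey obtained that property for reversible recurrent chains from the monotonicity of their even return probabilities. Our chain is not reversible, and Lemma \ref{lem:monotone} is the substitute. The proof of Lemma \ref{lem:qualitative} follows the method of \cite{EFP,GOR}. The first example of Theorem \ref{th:sharp} is a geometric counterpart of Dyson's counterexample to the strong ratio limit property (see \cite[\S I.10]{Chu}).

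\section{Reduction to a renewal sequence}
\label{sec:renewal}

In this section and the next, $\Ga$ is divergent. The letters $C,c$ denote positive constants which may change from line to line and do not depend on the running indices.

Unless otherwise stated, edges are oriented edges of $\XX_{\min}$. An edge $e$ has origin $e_-$, endpoint $e_+$ and opposite $\bar e$. We write $e\to e'$ if $e_+=e'_-$ and $e'\ne\bar e$. Let $\partial_e$ be the set of points at infinity of the rays starting with $e$, and put $H(e)=\mu_{e_+}(\partial_e)>0$. Then $\sum_{e\to e'}H(e')=\la H(e)$.

Moving from $e$ to a successor $e'$ with probability $H(e')/(\la H(e))$ induces a Markov chain on the edges modulo $\Ga$. Denote its $n$-step transition probabilities by $p_n$. Let $N_n(e,e')$ be the number of $\ga\in\Ga$ such that $n$ arrows lead from $e$ to $\ga e'$. With $\pi(e)=H(e)H(\bar e)/|\Ga_e|$, we have
\begin{equation}\label{eq:k}
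k_n(e,e'):=\frac{p_n(e,e')}{\pi(e')}=\frac{N_n(e,e')}{\la^nH(e)H(\bar e')}=k_n(\bar e',\bar e).
\end{equation}
This symmetry shows that the measure $\pi$ is invariant.

The chain is irreducible. Indeed, given $e$ and $e'$, some loxodromic $\ga\in\Ga$ has its attracting point in $\partial_e$ and its repelling point in $\partial_{\bar e'}$. Then a path of arrows leads from $e$ to $\ga^ne'$ for $n$ large. Cycles of the chain correspond to loxodromic elements, so its period is $L$. Let $\cl(e)\in\ZZ/L\ZZ$ be the cyclic class of $e$, which increases by $1$ along each arrow.

At a vertex of degree at least $3$, any two incoming edges have a common successor, and hence the same class. If two such vertices are joined by an edge $e$, then $\cl(\bar e)=\cl(e)+1=\cl(\bar e)+2$, so $L\le2$. If no two such vertices are adjacent and the degrees are at most $q+1$, then $\delta\le h\le\frac12\ln q$. This proves the claim on $L$ made in Section \ref{sec:trees}.

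Let $F$ be the set of edges ending in $\Ga x_0$, and also its finite image modulo $\Ga$. It lies in a single cyclic class. For $n\ge0$, put
\begin{align*}
v_n&=\la^{-n}\card\{y\in\Ga x_0:d(x_0,y)=n\},\\
g_n&=\la^{-n}\card\{y\in\Ga x_0:d(x_0,y)=n,\ \ ]x_0,y[\,\cap\,\Ga x_0=\emptyset\}.
\end{align*}
These vanish unless $L$ divides $n$. For $e,e'\in F$ and $n\ge1$, let $\Phi_n(e,e')$ be the probability that the chain started at $e$ first returns to $F$ at time $n$, and does so at $e'$. Since $H$ takes finitely many values on $F$,
\begin{equation}\label{eq:compare}
\sum_{e,e'\in F}p_n(e,e')\asymp v_n,\qquad \sum_{e,e'\in F}\Phi_n(e,e')\asymp g_n .
\end{equation}
In particular, the divergence of $\Ga$ means that the chain is recurrent.

Fix $e_0\in F$. Put $u_n=p_n(e_0,e_0)$, with $u_n=0$ for $n<0$. Let $S_1$ and $S_2$ be the first two return times to $e_0$, and $f_n=\Prob(S_1=n)$. All error terms will be controlled by
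$$
\eta_n=\EE\,(u_n-u_{n-S_2})^+ .
$$
Note that $\eta_0=1$ and $0\le\eta_n\le u_n$.

\begin{lemma}\label{lem:ratio}
Fix edges $e,e'$ and an integer $j\equiv\cl(e')-\cl(e)$ modulo $L$. For all $n\in L\NN$ with $n+j\ge0$,
$$
\Big|k_{n+j}(e,e')-\frac{u_n}{\pi(e_0)}\Big|\le C\sum_{|i|\le C}\eta_{n+i}.
$$
\end{lemma}

\begin{proof}
As $\eta_0=1$, we may assume that $n$ is large. The renewal equation gives $u_n=\EE\,u_{n-S_1}=f_n+\EE\,u_{n-S_2}$. Hence
\begin{equation}\label{eq:eta}
f_n+\EE\,|u_n-u_{n-S_2}|=2\eta_n .
\end{equation}
It also gives $\EE(u_{n-S_2}\mid S_1)\le u_{n-S_1}$. By Jensen's inequality,
$$
\EE\,|u_n-u_{n-S_1}|=2\,\EE\,(u_n-u_{n-S_1})^+\le2\eta_n ,
$$
so $f_k|u_n-u_{n-k}|\le2\eta_n$ for every $k$. The support of $f$ generates $L\ZZ$. Therefore, for each fixed $j'\in L\ZZ$,
\begin{equation}\label{eq:shift}
|u_{n+j'}-u_n|\le C\sum_{|i|\le C}\eta_{n+i}.
\end{equation}

For $k\ge1$, let $p^0_k$ be the $k$-step transition probabilities with $e_0$ forbidden at times $1,\dots,k-1$. Decomposing at the first and last visits to $e_0$,
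$$
p_m(e,e')=p^0_m(e,e')+\sum_{k,k'\ge1}p^0_k(e,e_0)\,u_{m-k-k'}\,p^0_{k'}(e_0,e').
$$
By recurrence, $\sum_kp^0_k(e,e_0)=1$ and $\sum_kp^0_k(e_0,e')=\pi(e')/\pi(e_0)$ (see \cite[\S I.9]{Chu}).

Let $i$ and $i'$ be the lengths of shortest paths of the chain from $e_0$ to $e$ and from $e'$ to $e_0$. Adding these paths gives
$$
p^0_k(e,e_0)\le Cf_{k+i},\qquad p^0_k(e_0,e')\le Cf_{k+i'},\qquad p^0_m(e,e')\le Cf_{m+i+i'}.
$$
With $n'=m+i+i'$, it follows from \eqref{eq:eta} that
$$
\Big|p_m(e,e')-\frac{\pi(e')}{\pi(e_0)}u_{n'}\Big|\le C\big(f_{n'}+\EE\,|u_{n'}-u_{n'-S_2}|\big)\le C\eta_{n'} .
$$
Take $m=n+j$. Then $n'-n$ is a fixed multiple of $L$, and \eqref{eq:shift} concludes.
\end{proof}

\begin{proposition}\label{prop:reduction}
For every locally constant $\phi$ with compact support and all $t\in L\NN$,
$$
|m_t(\phi)-N(t)\,\sigma(\phi)|\le C\sum_{n\le t+C}\la^n\eta_n .
$$
\end{proposition}

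\begin{proof}
A \emph{cylinder} of depth $a$ is the set of pairs $(\rho^-,\rho^+)$ where $\rho^-$ leaves $\DD^-$ along $a$ prescribed edges of $\XX$ and $\rho^+$ enters $\DD^+$ along $a$ prescribed edges. For $a$ large, we may replace $\phi$ by a finite linear combination of indicator functions of cylinders of depth $a$. This does not change $\sigma(\phi)$, and it changes $m_t(\phi)$ by $O(1)$.

Let $Z$ be one of these cylinders. Let $e$ be the last prescribed edge of $\rho^-$ and $e'$ the first prescribed edge of $\rho^+$. As $a$ is large, each of $e$ and $\bar e'$ either lies in $\XX_{\min}$ or points away from it. If one of them points away, then $\sigma(Z)=0$. In that case $m_t(Z)=O(1)$, because $\Ga$ preserves the distance to $\XX_{\min}$, so that only finitely many points of an orbit lie beyond such an edge.

Otherwise, $\widetilde\sigma^+_{\DD^-}\otimes\widetilde\sigma^-_{\DD^+}(Z)=\la^{-2a}H(e)H(\bar e')$. A segment which starts by leaving $\DD^-$ and ends by entering $\ga\DD^+$ is their common perpendicular. So, for $\ell\ge2a$, exactly $N_{\ell-2a+1}(e,e')$ elements $\ga$ with $\ell_\ga=\ell$ contribute to $Z$. There are none unless $n=\ell+\rr$ is a multiple of $L$, where
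\begin{equation}\label{eq:r}
\rr\equiv\cl(e)-\cl(e')-2a+1\pmod L,\qquad 0\le\rr<L .
\end{equation}
This residue does not change when the cylinder is refined, and it defines the function $\rr$.

By \eqref{eq:k}, the number of these $\ga$ is $\la^{n+1}\sigma(Z)\,k_{n-\rr-2a+1}(e,e')$. Moreover $\ell\le t$ is equivalent to $n\le t$. Lemma \ref{lem:ratio} now gives
$$
m_t(\phi)=\sigma(\phi)\,\frac{\la}{\pi(e_0)}\sum_{n\le t}\la^nu_n+O\Big(\sum_{n\le t+C}\la^n\eta_n\Big).
$$
For $\DD^\pm=\{x_0\}$, we have $\rr=0$, $\|\sigma\|=1$ and $\|m_t\|=N(t)-|\Ga_{x_0}|$. So the same formula holds with $N(t)$ in place of $m_t(\phi)$ and $1$ in place of $\sigma(\phi)$. Comparing the two formulas proves the proposition.
\end{proof}

\section{The rate of convergence}
\label{sec:rate}

We now assume $h<2\delta$ and prove Theorem \ref{th:main}. We work in $\XX_{\min}$. Fix $\theta\in\;]0,1[$ such that every ball of radius $n$ has at most $C(\theta\la)^{2n}$ vertices.

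Consider the real Hilbert spaces of $\Ga$-invariant functions on the vertices and on the edges, where the orbit of a vertex $x$ has weight $1/|\Ga_x|$ and that of an edge $e$ has weight $1/|\Ga_e|$. For functions on the edges, put
$$
T\psi(e)=\la^{-1}\sum_{e\to e'}\psi(e'),\qquad \bar\psi(e)=\psi(\bar e),\qquad [\psi,\psi']=\langle\psi,\bar\psi'\rangle .
$$
The bilinear form $[\,\cdot\,,\cdot\,]$ is symmetric but indefinite, and $T$ is symmetric with respect to it. The first lemma shows that this form is positive on almost invariant functions.

\begin{lemma}\label{lem:operator}
We have $\sup_n\|T^n\|<\infty$. Furthermore, there is $C_0>0$ such that for $i\in\{0,1\}$ the symmetric bilinear form
$$
B_i(\psi,\psi')=[T^i\psi,\psi']+C_0\,\langle(1-T)\psi,(1-T)\psi'\rangle
$$
is positive semidefinite.
\end{lemma}

\begin{proof}
On vertex functions, consider the symmetric operators $\Sigma_n\Psi(x)=\sum_{d(x,y)=n}\Psi(y)$. If $d(x,y)=n$ and $y$ is at distance $i$ from the ray $[x,\xi[$, then $\beta_\xi(y,x)=2i-n$. Hence
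$$
\sum_{d(x,y)=n}\|\mu_y\|=\int\sum_{d(x,y)=n}\la^{-\beta_\xi(y,x)}\,d\mu_x(\xi)
\le C\sum_{i\ge0}(\theta\la)^{2i}\la^{n-2i}\|\mu_x\|\le C\la^n\|\mu_x\| .
$$
By the Schur test, $\|\Sigma_n\|\le C\la^n$. For $n\ge1$, we have $|T^n\psi(e)|\le\la^{-n}\Sigma_{n-1}\Psi(e_+)$ with $\Psi(x)=\sum_{e_-=x}|\psi(e)|$. The first claim follows.

Let $Q$ be multiplication by $\deg-1$, and put $M_z=1-z\Sigma_1+z^2Q$ for $0\le z<1/\la$. We have the Ihara--Bass identity $M_z\sum_nz^n\Sigma_n=1-z^2$ (see \cite{Bas}). It follows from $\Sigma_1^2=\Sigma_2+Q+1$ and $\Sigma_1\Sigma_n=\Sigma_{n+1}+Q\Sigma_{n-1}$ for $n\ge2$. So the self-adjoint operator $M_z$ is invertible, and $\|M_z^{-1}\|\le C/(1-z\la)$. Since $M_0=1$, continuity in $z$ yields
\begin{equation}\label{eq:M}
M_z\ge c\,(1-z\la).
\end{equation}

Given $\psi$, put
$$
\mathsf a=\|\psi\|^2,\qquad \mathsf b=[\psi,\psi],\qquad \epsilon=\|(1-T)\psi\|,\qquad \Psi(x)=\sum_{e_-=x}\psi(e).
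$$
We have $\Psi(e_+)=\la T\psi(e)+\bar\psi(e)$. So, up to errors of norm $\la\epsilon$, the functions $e\mapsto\Psi(e_+)$ and $e\mapsto\Psi(e_-)$ are equal to $\la\psi+\bar\psi$ and $\la\bar\psi+\psi$. Since $\epsilon\le C\|\psi\|$, the following identities hold up to $O(\epsilon\|\psi\|)$:
\begin{gather*}
\|\Psi\|^2=\mathsf a+\la\mathsf b,\qquad
\langle\Sigma_1\Psi,\Psi\rangle=2\la\mathsf a+(1+\la^2)\mathsf b,\\
\langle(Q+1)\Psi,\Psi\rangle=(1+\la^2)\mathsf a+2\la\mathsf b .
\end{gather*}
As $|\mathsf b|\le\mathsf a$ and $Q$ is bounded, the last one gives $\|\Psi\|^2\ge c\,\mathsf a-O(\epsilon\|\psi\|)$. Together, the three give
$$
\langle M_z\Psi,\Psi\rangle=(1-z\la)\big((1-z\la)\mathsf a+(\la-z)\mathsf b\big)+O(\epsilon\|\psi\|).
$$
Compare this with \eqref{eq:M}, for a fixed $z$ close enough to $1/\la$. We obtain $\mathsf b\ge c\|\psi\|^2-C\epsilon\|\psi\|$. The same bound holds for $[T\psi,\psi]$, which differs from $\mathsf b$ by at most $\epsilon\|\psi\|$. Finally $c\|\psi\|^2-C\epsilon\|\psi\|\ge-C_0\epsilon^2$ for a suitable $C_0$.
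\end{proof}

We introduce the positive sequences
$$
V_n=\sum_{i=0}^n\theta^iv_{n-i},\qquad G_n=\sum_{i=0}^n\theta^ig_{n-i},\qquad U(n)=\sum_{j\le n}V_j ,
$$
as well as the killed operator $T_0=\one_{F^c}T$ and the functions $\tau_a=T_0^a\one_F$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item We have $\langle\tau_a,\tau_b\rangle\le CG_{a+b}$ for all $a,b\ge0$.
\item For $m\le n$, we have $G_n\le CG_m$ and $V_n\le CV_m$.
\item For $e,e'\in F$ and large $n\in L\NN$, we have $p_n(e,e')\asymp V_n$.
\item We have $V_{n+1}\asymp V_n$ and $V_jV_k\le CV_{j+k}$. For every $\epsilon>0$, we have $V_{n-i}\le C_\epsilon\la^{\epsilon i}V_n$ for $0\le i\le n$.
\item We have $N(n)\asymp\la^nV_n$ and $U(2n)\asymp U(n)\asymp P(n)\asymp\sum_{j\le n}u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\la^a\tau_a(e)$ counts the points $y\in\Ga x_0$ beyond $e$ such that $d(e_+,y)=a$ and $[e_+,y[$ avoids $\Ga x_0$. So $\la^{a+b}\langle\tau_a,\tau_b\rangle$ is the weighted number of $\Ga$-orbits of triples $(e,y,y')$ of this kind.

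For such a triple, put $i=d(e_+,[y,y'])$. Then $d(y,y')=a+b-2i$, and $]y,y'[$ avoids $\Ga x_0$. Given $y,y'$ and $i$, there are at most $C(\theta\la)^{2i}$ choices for $e$. Hence
$$
\langle\tau_a,\tau_b\rangle\le C\sum_i\theta^{2i}g_{a+b-2i}\le CG_{a+b}.
$$

(2) Gluing two segments along an edge gives $[\tau_a,\tau_b]=\la\,g_{a+b+1}/|\Ga_{x_0}|$. The kernel of $T_0$ is nonnegative and at most that of $T$. So Lemma \ref{lem:operator} gives $\|\tau_b\|\le C\|\tau_a\|$ for $b\ge a$. If $m<n$ and $a=\lfloor m/2\rfloor$, then
$$
g_n\le C\|\tau_a\|\,\|\tau_{n-1-a}\|\le C\|\tau_a\|^2\le CG_{2a}\le CG_m .
$$
Therefore $G_n=\theta^{n-m}G_m+\sum_{m<j\le n}\theta^{n-j}g_j\le CG_m$. The proof for $V$ is the same, with $T^a\one_F$ in place of $\tau_a$ and no avoidance condition.

(3) By irreducibility and \eqref{eq:compare}, there is $n_0\in L\NN$ such that, for all $e,e'\in F$,
\begin{equation}\label{eq:connect}
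p_n(e,e')>0\ \text{ for } n\in n_0+L\NN,\qquad v_n\le Cp_{n+n_0}(e,e')\ \text{ for all } n .
\end{equation}
By recurrence and Fekete's lemma, $p_n(e',e')^{1/n}\to1$ along $L\NN$. For $i\le n$ in $L\NN$, we get
$$
v_{n-i}\le C\,\frac{p_{n+2n_0}(e,e')}{p_{i+n_0}(e',e')}\le C\theta^{-i/2}p_{n+2n_0}(e,e').
$$
So $V_n\le Cp_{n+2n_0}(e,e')$. With (2), for $n\ge2n_0$,
$$
p_n(e,e')\le CV_n\le CV_{n-2n_0}\le Cp_n(e,e').
$$

(4) The first claim follows from (2) and $V_{n+1}\ge\theta V_n$. The others follow from (3), since $u_ju_k\le u_{j+k}$ and $u_n^{1/n}\to1$ along $L\NN$.

(5) We have $\la^{-n}N(n)\asymp\sum_i\la^{-i}v_{n-i}$. This is $O(V_n)$ by (4), and at least $cV_n$ by (3) and \eqref{eq:compare}. The remaining claims follow from (2), (3) and the definitions.
\end{proof}

The next estimate comes from decomposing a loop at the excursion which straddles a given time.

\begin{lemma}\label{lem:straddle}
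For all $a,b\ge0$, we have $\displaystyle\sum_{j\le a,\ k\le b}V_j\,G_{a+b-j-k}\,V_k\le CV_{a+b}$.
\end{lemma}

\begin{proof}
Let $n=a+b$. For $0\le I\le n$, let $J_I$ be the sum of $v_jg_lv_k$ over $j\le a$, $k\le b$ and $l\ge0$ with $j+l+k=n-I$. In each term, the interval $[j,j+l]$ meets $[a-I,a]$.

There are at most $I+1$ terms with $l=0$, each $O(V_{n-I})$. For $l\ge1$, consider the event that the chain started at $e_0$ is at $e_0$ at time $n-I+2n_0$, and that $j+n_0$ and $j+l+n_0$ are consecutive times of visit to $F$. By \eqref{eq:compare} and \eqref{eq:connect}, its probability is at least $c\,v_jg_lv_k$. At most $I+2$ of these events occur simultaneously. Hence $J_I\le C(I+2)V_{n-I}$.

Expanding the definitions of $V$ and $G$, the sum in the statement is at most $\sum_I(I+1)^2\theta^IJ_I$. This is $O(V_n)$ by Lemma \ref{lem:regular}(4).
\end{proof}

\begin{lemma}\label{lem:qualitative}
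We have $\eta_n=o(V_n)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:straddle} with $b=n-a$, and use $G_{n-j-k}\ge c\,g_{n-k}$. This gives the tightness estimate
\begin{equation}\label{eq:tight}
\sum_{l=a}^ng_lV_{n-l}\le C\,\frac{V_n}{U(a)}\qquad(a\le n).
\end{equation}

Let $\Lambda=\limsup\max_{e\in F}p_{n+L}(e,e_0)/p_n(e,e_0)$, taken along $n\in L\NN$. It is positive and finite by Lemma \ref{lem:regular}. Choose a subsequence $(n_i)$ realising $\Lambda$ at some $e_1\in F$, such that $p_{n_i+j}(e,e_0)/V_{n_i}$ has a limit $\varphi_j(e)\in\;]0,\infty[$ for all $j\in L\ZZ$ and $e\in F$. Decompose at the first return to $F$. By \eqref{eq:tight} and $U(a)\to\infty$, we may pass to the limit, and obtain
\begin{equation}\label{eq:harmonic}
\varphi_j(e)=\sum_{l\ge L}\ \sum_{e'\in F}\Phi_l(e,e')\,\varphi_{j-l}(e').
\end{equation}

The function $\Lambda\varphi_j(e)-\varphi_{j+L}(e)$ is nonnegative, satisfies \eqref{eq:harmonic}, and vanishes at $(j,e)=(0,e_1)$. Iterating \eqref{eq:harmonic} shows that it vanishes at $(-n,e)$ whenever $p_n(e_1,e)>0$, hence for all $j\le-n_0$. For such $j$, we have $\varphi_{j-l}=\Lambda^{-l/L}\varphi_j$. Evaluate \eqref{eq:harmonic} at an edge maximising $\varphi_j$. Since $\sum_{l,e'}\Phi_l(e,e')=1$, we get $\Lambda\le1$.

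Thus $(1-u_{n-k}/u_n)^+\to0$ along $L\NN$, for each fixed $k\in L\NN$. By dominated convergence, $\eta_n/u_n\to0$ along $L\NN$. Off $L\NN$, we have $\eta_n=0$.
\end{proof}

To make this quantitative, put
$$
\omega_n=\sup_{m\ge n}\frac{\eta_m}{V_m},\qquad Y(n)=\sum_{j\le n}V_j\,\omega_j^2,\qquad \E(n)=\frac{Y(n)}{U(n)} .
$$
The sequence $\omega_n$ decreases to $0$, and so does its weighted mean square $\E(n)$. We have $Y\ge1$, because $\omega_0\ge1$ and $V_0=1$. Since $Y$ is nondecreasing and $U(2n)\asymp U(n)$, we also have $\E(n)\asymp\E(2n)$.

\begin{lemma}\label{lem:monotone}
For all large $m\le n$ in $L\NN$, we have $u_n\le(1+C\E(m))\,u_m$.
\end{lemma}

\begin{proof}
Define $\zeta(e)=H(e)k_0(e,e_0)$ and $\zeta'(e)=H(e)k_1(e,\bar e_0)$. Both functions are supported in $F$, and
\begin{gather*}
T^j\zeta(e)=H(e)k_j(e,e_0),\qquad T^j\zeta'(e)=H(e)k_{j+1}(e,\bar e_0),\\
[T^n\zeta,\zeta']=u_{n+1}/\pi(e_0).
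\end{gather*}

\emph{Step 1: differences are small in norm.} Let $\chi_j$ be either of the sequences
$$
T^j(\zeta-\zeta')\qquad\text{or}\qquad T^j(\zeta+\zeta')-T^{j-L}(\zeta+\zeta'),
$$
where negative powers of $T$ are read as $0$. We claim that
\begin{equation}\label{eq:norm}
\|\chi_a\|^2\le C\,V_{2a}\,\E(a).
\end{equation}

If $\psi$ is supported in $F$, induction on $a$ gives $T^a\psi=\sum_{j\le a}T_0^{a-j}(\one_FT^j\psi)$. Therefore $\chi_a=\sum_{j\le a}T_0^{a-j}(\one_F\chi_j)$. On $F$, the function $\chi_j$ vanishes unless $j\in L\NN$, and in that case the main terms of Lemma \ref{lem:ratio} cancel. So $|\chi_j|\le CV_j\omega'_j$ on $F$, where $\omega'_j=\omega_{\max(j-j_0,0)}$ for some fixed $j_0$. Hence $|\chi_a|\le C\sum_{j\le a}V_j\omega'_j\tau_{a-j}$.

The sequence $G^*_n=\sup_{m\ge n}G_m$ is nonincreasing, and $G^*_n\asymp G_n$. By Lemma \ref{lem:regular}(1) and $2\omega'_j\omega'_k\le\omega_j'^2+\omega_k'^2$,
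$$
\|\chi_a\|^2\le C\sum_{j\le a}V_j\,\omega_j'^2\,W_j,\qquad\text{where } W_j=\sum_{k\le a}G^*_{2a-j-k}V_k .
$$
As $j$ grows, $\omega_j'^2$ does not increase and $W_j$ does not decrease. Chebyshev's sum inequality with the weights $V_j$ gives
$$
\|\chi_a\|^2\le\frac C{U(a)}\Big(\sum_{j\le a}V_j\omega_j'^2\Big)\Big(\sum_{j\le a}V_jW_j\Big).
$$
The first sum is $O(Y(a))$. The second is $O(V_{2a})$ by Lemma \ref{lem:straddle}. This proves \eqref{eq:norm}.

\emph{Step 2: approximate log-convexity.} Let $\Pi=1+T+\dots+T^{L-1}$, and put $\psi_\pm=\Pi(\zeta\pm\zeta')$. Since $(1-T)\Pi=1-T^L$, Step 1 gives
$$
\|T^a\psi_-\|^2+\|(1-T)T^a\psi_+\|^2\le CV_{2a}\E(a).
$$
Put
$$
w_n=[T^n\psi_+,\psi_+]-[T^n\psi_-,\psi_-]=\frac4{\pi(e_0)}\sum_{0\le i,i'<L}u_{n+1+i+i'} .
$$
This sequence is bounded, and $w_n\asymp V_n$ for large $n$. If $n\in L\NN$, then $w_n=4L\,u_{n+L}/\pi(e_0)$. For $a\le b$ and $i\in\{0,1\}$, we obtain
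$$
B_i(T^a\psi_+,T^b\psi_+)=w_{a+b+i}+O\big(\E(a)\sqrt{V_{2a}V_{2b}}\,\big).
$$
By Lemma \ref{lem:operator}, the form $B_i$ satisfies the Cauchy--Schwarz inequality. So, for $a$ large and $b\ge a$,
$$
w_{a+b+i}\le(1+C\E(a))\sqrt{w_{2a+i}\,w_{2b+i}} .
$$

Let $m=2a+i$ and $w^*=\sup_{n\ge m}w_n$. Taking the supremum over $b\ge a$ gives $w^*\le(1+C\E(a))\sqrt{w_mw^*}$. Hence $w^*\le(1+C\E(m))w_m$. Restricting to multiples of $L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The identity $\sum_{j\le n}u_j\Prob(S_1>n-j)=1$ gives $\Prob(S_1>n)\le C/U(n)$. Hence $\Prob(S_2>n/2)\le C/U(n)$. In the definition of $\eta_n$, apply Lemma \ref{lem:monotone} on the event $S_2\le n/2$. For large $n$, we get
$$
\eta_n\le Cu_n\E(n)+u_n\Prob(S_2>n/2)\le CV_n\E(n).
$$
As $\E$ is positive and nonincreasing, it follows that
\begin{equation}\label{eq:self}
\omega_n\le C\E(n)\qquad\text{for all } n .
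\end{equation}
In particular $\omega_n^2\le C\E(n)\E(n-1)$, so that
$$
\frac1{Y(n-1)}-\frac1{Y(n)}=\frac{V_n\,\omega_n^2}{Y(n)Y(n-1)}\le C\Big(\frac1{U(n-1)}-\frac1{U(n)}\Big).
$$
If $Y$ were unbounded, summing from $n+1$ to infinity would give $1/Y(n)\le C/U(n)$. This contradicts $\E(n)\to0$. So $Y$ is bounded, and \eqref{eq:self} becomes
$$
\eta_n\le C\,\frac{V_n}{U(n)} .
$$

Finally, $U(t)\le C(1+i)\,U(t-i)$ because $V$ is bounded. By Lemma \ref{lem:regular}(4) and (5),
$$
\sum_{n\le t+C}\la^n\eta_n\le C\,\frac{\la^tV_t}{U(t)}\le C\,\frac{N(t)}{P(t)} .
$$
Proposition \ref{prop:reduction} concludes the proof.
\end{proof}

\section{Optimality of the hypotheses and of the error term}
\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
Put $d_i=\lceil i\ln q/(2\delta)\rceil$. Since $\delta\le\frac12\ln q$, these integers are strictly increasing, and $\la^{2d_i}\asymp q^i$. Let $Z_i=(\ZZ/q\ZZ)^i$, with the inclusions $Z_{i-1}\subset Z_i$.

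\emph{Building blocks.} For $l,m\ge1$, the \emph{slope} with parameters $(l,m)$ is the following segment of groups. Its vertices are $0,\dots,l+d_m$, and $0$ is its \emph{foot}. The vertex group is trivial at the foot, and increases from $Z_{i-1}$ to $Z_i$ at the vertex $l+d_i$. Each edge carries the group of its lower end. An element of $Z_i-Z_{i-1}$ moves the foot by $2(l+d_i)$. So, for each $i$, these elements contribute $\asymp\la^{-2l}$ to the Poincar\'e series at $\delta$ based at the foot.

The \emph{hill} with parameter $m$ consists of two slopes, with parameters $(l,m)$ and $(l',m)$ such that $\la^{-2l}\asymp m^{-5}$ and $\la^{-2l'}\asymp m^{-2}$. Their tops are joined by an edge with group $Z_m$. The foot $z$ of the second slope receives the group $\{1,\iota\}$ of order $2$. The foot of the hill is that of the first slope, at distance $D=l+l'+2d_m+1$ from $z$.

The group of the hill is $Z_m*\{1,\iota\}$. Consider an element $p_0\iota p_1\cdots\iota p_r$, with $r\ge1$, all $p_j\in Z_m$, and $p_1,\dots,p_{r-1}\ne1$. It moves the foot by $2D+\sum_{0<j<r}d(z,p_jz)$. So the contributions to the Poincar\'e series at $\delta$ are
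\begin{equation}\label{eq:hill}
\asymp m^{-4}\ \text{ for } Z_m-\{1\},\qquad
q^{2m}\la^{-2D}\asymp m^{-7}\ \text{ for } r=1,\qquad
O(m^{-8})\ \text{ for } r\ge2 .
\end{equation}

\emph{The group.} Take a ray $y_0,y_1,\dots$ with trivial groups. At each $y_k$, attach by its foot a block with group $\Theta_k$: a hill if $k\ge2$ is even, and a slope otherwise. Let $\Ga$ be the fundamental group, and $\Ga_k=\Theta_0*\dots*\Theta_k$. We also write $y_k$ for the vertices of a fixed lift of the ray.

The Bass--Serre tree has finite stabilisers and degrees at most $q+1$. By attaching rooted trees equivariantly, we make it $(q+1)$-regular. All translation lengths are even, and $y_1,y_2$ are adjacent vertices of degree $3$ in $\XX_{\min}$. So $L=2$.

Choose the slope at $y_0$ arbitrarily. We choose the other blocks inductively, so that the Poincar\'e series of each $\Ga_k$ converges at some exponent smaller than $\delta$. At step $k$, the constants may depend on the previous steps. Write $|\ga|=d(y_k,\ga y_k)$. Let $A(s)$ and $B(s)$ be the sums of $e^{-s|\ga|}$ over $\Ga_{k-1}-\{1\}$ and over $\Theta_k-\{1\}$. The length $|\cdot|$ is additive over the syllables of the free product $\Ga_{k-1}*\Theta_k$. Hence
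$$
\sum_{\ga\in\Ga_k}e^{-s|\ga|}=\frac{(1+A(s))(1+B(s))}{1-A(s)B(s)}\qquad\text{if } A(s)B(s)<1 .
$$
By continuity, the induction continues as long as $A(\delta)B(\delta)<1$.

If $k$ is odd, take $l$ large, and $m$ maximal subject to $A(\delta)B(\delta)<1$. Then $1-A(\delta)B(\delta)=O(\la^{-2l})$. So we can ensure that $\sum_{\ga\in\Ga_k}\la^{-d(y_0,\ga y_0)}\ge k$.

If $k$ is even, take $m$ large, so that $B(\delta)=O(m^{-4})$, and put $t_k=2D+2k$. We call \emph{special} the $q^{2m}\asymp m^{-7}\la^{t_k}$ elements $p\iota p'$ with $p,p'\in Z_m$. They move $y_0$ by exactly $t_k$. We now count the other $\ga\in\Ga_k$ with $d(y_0,\ga y_0)\le t_k$. They satisfy $|\ga|\le t_k+2k$, and there are three cases.
\begin{itemize}
\item The elements with at least two syllables in $\Theta_k$, or with a syllable having $r\ge2$, contribute $O(m^{-8})$ to the Poincar\'e series at $\delta$, by \eqref{eq:hill}. So $O(m^{-8}\la^{t_k})$ of them are counted.
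\item Consider the elements $\ga_1p\ga_2$ with $\ga_1,\ga_2\in\Ga_{k-1}$ and $p\in Z_m$. Fix $s<\delta$ with $A(s)<\infty$. Since $|p|\le2(l+d_m)\le t_k-2m$, the number of those counted is at most
$$
Ce^{st_k}\sum_{p\in Z_m}e^{-s|p|}\le C\la^{t_k}e^{-2m(\delta-s)} .
$$
\item An element $\ga_1p\iota p'\ga_2$ with $\ga_1,\ga_2\in\Ga_{k-1}$ not both trivial moves $y_0$ by $d(y_0,\ga_1y_k)+2D+d(y_k,\ga_2y_0)>t_k$. So it is not counted.
\end{itemize}
For $m$ large, the special elements therefore form a proportion at least $1-1/k$ of the $\ga\in\Ga_k$ with $d(y_0,\ga y_0)\le t_k$. In all later blocks we take $2l>t_k$. Then no element of $\Ga-\Ga_k$ moves $y_0$ by $t_k$ or less.

\emph{The exponent.} The odd steps make the Poincar\'e series of $\Ga$ diverge at $\delta$. Fix an edge $e$ on the axis of an element of $\Ga_1$. The number of $\Ga_k$-translates of $e$ reached from $e$ by $n$ arrows is supermultiplicative in $n$ and is $O(\la^n)$. Hence it is at most $\la^n$. Letting $k\to\infty$, the same bound holds for $\Ga$. By irreducibility, the exponent of $\Ga$ is at most $\delta$. So it equals $\delta$, and $\Ga$ is divergent.

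\emph{Failure of convergence.} If $\ga$ is special at step $k$, both $[y_0,\ga y_0]$ and $[y_0,\ga^{-1}y_0]$ begin with $[y_0,y_k]$. So $m_{t_k}/\|m_{t_k}\|$ converges to the Dirac mass at the pair formed by the ray $(y_k)$ and its reverse.

The measures $m_t$ are carried by a fixed compact set. If $c_tm_t$ had a nonzero limit, then $m_t/\|m_t\|$ would converge to this Dirac mass. Take $\ga_0\in\Theta_0-\{1\}$ and put $j=d(y_0,\ga_0y_0)$. If $[y_0,\ga y_0]$ starts towards $y_1$, then $[y_0,\ga_0\ga y_0]$ does not, and it is longer by $j$. We would get $\|m_t\|=o(\|m_{t+j}\|)$. This is impossible, as $\|m_t\|$ grows at most exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
Take a finite $(q+1)$-regular graph. At one vertex, called the root, replace two edges by a single edge joining their other ends, and keep the component of the root. This gives a finite graph whose root has degree $q-1$ and whose other vertices have degree $q+1$. Its girth can be made arbitrarily large.

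Attach such a graph $\mathscr B_n$ by its root at each vertex $n$ of the line $\ZZ$. Let $\Ga$ be the fundamental group of the resulting $(q+1)$-regular graph. Put $n_k=(-2)^k$ for $k\ge1$. At all other vertices, use the graph obtained from the complete graph. It contains a triangle, so $L=1$.

Consider the non-backtracking walk with uniform transitions, started at $e_0=(0,1)$. On arriving at $n$ along the line, it goes straight on with probability $1/q$. Otherwise it enters $\mathscr B_n$, and eventually leaves to the left or to the right with equal probabilities. So its trace on the line is a walk which reverses direction with probability $\frac{q-1}{2q}$, whatever the graphs $\mathscr B_n$ are.

If $X_i$ is the position of the trace and $\epsilon_i=\pm1$ its last step, then $X_i+\epsilon_i/(q-1)$ is a martingale with bounded increments. In particular the trace is recurrent. Thus $\Ga$ is divergent, $\delta=\ln q$, and the walk is the chain of Section \ref{sec:renewal}.

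Let $\mathscr T_k$ be the first time of entry into some $\mathscr B_{n_j}$ with $j\ge k$. Its law depends only on the $\mathscr B_{n_j}$ with $j<k$. Choose inductively $t_k>t_{k-1}$ with $\Prob(\mathscr T_k>t_k)\le1/k$, and then $\mathscr B_{n_k}$ with girth larger than $t_k$. If $\mathscr T_k\le t_k$, the walk stays until time $t_k$ in the graph that it entered at time $\mathscr T_k$.

By optional stopping, the trace reaches $n_k$ before $n_{k+1}$ with probability $\frac23+o(1)$. Having reached one of these two points, it enters the graph attached there before reaching another $n_j$ with $j\ge k$, with probability $1-o(1)$. This is because, by recurrence, it first returns there many times. Let $R_n$ be the probability that the endpoint of the $n$-th edge of the walk lies on the positive side of $e_0$. Then $R_{t_k}$ tends to $\frac23$ along even $k$ and to $\frac13$ along odd $k$.

Again by optional stopping, after each visit to $e_0$ the walk enters $\mathscr B_{n_k}$ before the next visit with probability at least $c\,2^{-k}$. So $\sum_{n\le t_k}u_n=O(2^k)$. For large $k$, we conclude that
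\begin{equation}\label{eq:flux}
\sum_{1\le n\le t_k}|R_n-R_{n-1}|\ge k/4,\qquad \ln U(t_k)=O(k).
\end{equation}

On the other hand, $R_n-R_{n-1}=q^{-n}\big(N_n(e_0,e_0)-N_n(e_0,\bar e_0)\big)$. For $e'\in\{e_0,\bar e_0\}$, we have $N_n(e_0,e')=m_{n+1}(Z)-m_n(Z)$, where $Z$ is a cylinder of depth $1$ between two vertices. In both cases $\sigma(Z)=(q+1)^{-2}$. If the error in Theorem \ref{th:main} were $o(1/P(t))$ for both cylinders, we would get $|R_n-R_{n-1}|=o(V_n/U(n))$. The sum in \eqref{eq:flux} would then be $o(\ln U(t_k))=o(k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(3)]
View $\XX$ as the Cayley tree of the free group of rank $(q+1)/2\ge3$. Let $\Ga$ be the normal closure of all but two of the generators. Then $L=1$, and the quotient group is not amenable. So $\frac12\ln q<\delta<\ln q$ by the cogrowth theorem of Grigorchuk and Cohen \cite{Gri,Coh}.

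As $\Ga$ is normal, for $\DD^\pm=\{x\}$ we have $\|m_t\|=N(t)-1$, whatever the vertex $x$. Convergence would therefore force $\|\mu_x\|=1$ for all $x$. But $\sum_{d(x,y)=1}\|\mu_y\|=(\la+q/\la)\|\mu_x\|$, so that $\la\in\{1,q\}$. This is a contradiction. By Theorem \ref{th:main}, the group $\Ga$ is not divergent.
\end{proof}

\section{From trees to local fields}
\label{sec:deduction}

We finish with the proof of Theorem \ref{th:arith}, using the same subtrees as \cite{BPP1}. Let $\XX$ be the Bruhat--Tits tree of $\PGL_2(K_v)$. It is $(q_v+1)$-regular, and its vertices are the closed balls of $K_v$. Let $*_v$ be the unit ball. Then $q_v^{\,d(*_v,\ga*_v)}=\|\ga\|^2$ for $\ga\in\Ga$. So $\Ga$ is divergent, $\delta=\varrho\ln q_v>\frac12\ln q_v$, and $L=2$. Put $s=q_v^t$ with $t$ even. We have ${\tt p}(s)\asymp P(t)$, and Theorem \ref{th:main} for $\DD^\pm=\{*_v\}$ gives
$$
{\tt n}(s)=N(t)\big(\|\mu_{*_v}\|^2+O(1/P(t))\big).
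$$

Let $\DD^-$ be the horoball formed by the balls of radius at least $1$. Let $\DD^+=\DD^-$ in case (R), and let $\DD^+$ be the line $]\alpha_0,\alpha_0^\sigma[$ in case (Q). If $\alpha=\ga\alpha_0\in K_v$ has height larger than $1$, then $q_v^{\ell_\ga}=\hgt(\alpha)$, and $\alpha^-_\ga$ is an initial segment of the ray from $\DD^-$ to $\alpha$.

The stabiliser $\Ga_{\alpha_0}$ preserves $\DD^+$. It has finitely many orbits on the vertices of $\DD^+$ adjacent to its complement. Choose a finitely supported function $\chi\ge0$ on these vertices such that $\sum_{\ga\in\Ga_{\alpha_0}}\chi(\ga x)=1$ for each such vertex $x$.

Let $a\ge1$ be such that $\varphi$ is constant on the balls of radius $q_v^{-a}$. Put $\phi(\rho^-,\rho^+)=\varphi(\rho^-(a))\,\chi(\rho^+(0))$ when $\rho^-$ leaves $\DD^-$ and has length at least $a$, and $\phi=0$ otherwise. The support of $\varphi$ contains only finitely many points of $\Ga\alpha_0$ of height at most $q_v^a$. Summing over the cosets of $\Ga_{\alpha_0}$, we get
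$$
m_t(\phi)=\sum_{\alpha\in K_v\cap\,\Ga\alpha_0,\ \hgt(\alpha)\le s}\varphi(\alpha)+O(1).
$$

The balls of radius $1$ are at even distance from $*_v$, so $\rr$ depends only on $\rho^+$. The ray from $*_v$ to $z\in K_v$ leaves $\DD^-$ at distance $2\log_{q_v}\max(1,|z|_v)$ from $*_v$. Therefore
$$
\sigma(\phi)=\Big(\int\chi(\rho^+(0))\,\la^{-\rr}\,d\widetilde\sigma^-_{\DD^+}(\rho^+)\Big)
\int_{K_v}\varphi(z)\max(1,|z|_v)^{2\varrho}\,d\mu_{*_v}(z).
$$
The first factor is positive, since $\widetilde\sigma^-_{\DD^+}$ is nonzero and invariant under $\Ga_{\alpha_0}$. Theorem \ref{th:main} gives the result, with $\nu$ a positive multiple of $\max(1,|z|_v)^{2\varrho}\,d\mu_{*_v}(z)$. If $\varrho=1$, then $\mu_{*_v}$ is the uniform measure seen from $*_v$, whose density with respect to a Haar measure is $\max(1,|z|_v)^{-2}$. So $\nu$ is then a Haar measure. \qed

\end{document}
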